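\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\kk}{\mathsf k}
\newcommand{\td}{\operatorname{td}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Birr}{B_{\mathrm{irr}}}
\newcommand{\Bst}{B_{\mathrm{stci}}}

\begin{document}

\title[Systems not defining an irreducible complete intersection]
{The exact codimension of the polynomial systems not defining an
irreducible complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sequences of homogeneous polynomials of given degrees
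that fail to define an absolutely irreducible, ideal-theoretic
complete intersection. For every degree pattern and in every
characteristic, we determine the codimension of this set and its
components of maximal dimension. Each such component consists of the
sequences in which some subsystem vanishes on a linear space. We do
the same for the sequences that are not regular. Over a finite field
with $q$ elements, this gives the exact power of $q$ and the leading
constant in the probability of failure.
\end{abstract}

\maketitle

\section{Introduction}
Let $f=(f_1,\dots,f_s)$ be forms of degrees $2\le d_1\le\dots\le d_s$
in $n+1$ variables over a field $K$, with $s<n$. Their common zeros
usually form an absolutely irreducible complete intersection of
dimension $n-s$ and degree $\delta=d_1\cdots d_s$. This paper measures
the set $\Birr$ of exceptions.

Von zur Gathen and Matera \cite{GM} showed that $\Birr$ lies in a
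hypersurface of explicitly bounded degree. They deduced that its
probability over $\fq$ is at most $3s\sigma^2\delta/q$, where
$\sigma=\sum(d_i-1)$, and asked for its dimension. We prove in Theorem
\ref{th:irr} that its codimension is
\begin{equation}\label{eq:c}
c=\min_{1\le k\le s}c_k,\qquad
c_k=\sum_{i\le k}\binom{d_i+n-k}{d_i}-k(n-k+1)-\gamma_k,
\end{equation}
where $\gamma_k=\#\{i\le k: d_i=d_k\}\cdot\#\{i>k:d_i=d_k\}$. The
number $c_k$ is the codimension of the systems in which $k$ equations,
of degrees $d_1,\dots,d_k$, vanish on a linear space of dimension
$n-k$. These sets, for the $k$ with $c_k=c$, are exactly the largest
components of $\Birr$. If there are $\kappa$ such indices, the
probability of $\Birr$ over $\fq$ is $\kappa q^{-c}+O(q^{-c-1/2})$, and
it never exceeds $(6s\delta^7/q)^c$ (Corollary \ref{co:irr}). Theorem
\ref{th:stci} is the corresponding result for the sequences that are
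not regular. Linear equations and affine systems are treated at the
end of Section \ref{sec:main}.

The case $s=1$ is classical; see \cite{GVZ} for precise counts. For
$s>1$, Gim\'enez, Matera, P\'erez and Privitelli \cite{GMPP} obtained,
for affine systems, the lower bound $n-s+1$ on the codimension and the
upper bound $(2s\sigma^2\delta/q)^{n-s+1}$ on the probability. Benoist
\cite{Be} found the optimal bound for the bad hypersurface sections of
one fixed variety. Applied to one equation at a time, it bounds the
codimension of $\Birr$ from below by
$\min_k\{\binom{d_k+n-k}{d_k}-(n-k+1)\}$, which accounts for only the
last of the $k$ equations in \eqref{eq:c}. Evans and Pukhlikov
\cite{EP} also proceed one equation at a time. For ten quadrics in
$\Pp^{12}$, the bounds from \cite{GMPP} and \cite{Be} equal $3$, while
$c=30$. For $s$ quadrics in $\Pp^{s+1}$ they equal $2$ and $1$, while
$c=s$. The minimum in \eqref{eq:c} need not occur at an endpoint: for
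the pattern $(2,2,2,2,2,12)$ in $\Pp^7$, the $c_k$ are
$17,24,24,20,15,16$.

Concerning sequences that are not regular, Tseng \cite{Ts1} asked when
the largest component consists of forms vanishing on a common linear
space. For $s=n$ he answered this under a condition on the degrees in
\cite{Ts1}, and treated arbitrary degrees in \cite{Ts2}. Theorem
\ref{th:stci} covers all $s\le n$. The idea of sorting components by
their linear span, used in Proposition \ref{pr:span}, comes from
Tseng's work and from Pukhlikov's estimates for regularity conditions.

Our method is to expand a system along a generic linear subspace and
to show that many of its coefficients are algebraic over the others.
Section \ref{sec:not} fixes the notation, and Section \ref{sec:lin}
describes the candidates for the largest components. Section
\ref{sec:stci} deals with regularity and Section \ref{sec:irr} with
irreducibility.

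\section{Notions and notations}\label{sec:not}
Dimensions do not change under field extension, so we take $K$
algebraically closed. Forms and varieties have coefficients in an
algebraically closed field $\Omega$ of infinite transcendence degree
over $K$. We write $R=\Omega[X_0,\dots,X_n]$, and $R_j$ for its forms
of degree $j$. For a subscheme $Y$, the space of forms of degree $j$
vanishing on $Y$ is $I_Y(j)$, and $h_Y(j)$ is its codimension. We fix
\begin{equation}\label{eq:not}
\begin{gathered}
1\le s\le n,\qquad m=n-s,\qquad 2\le d_1\le\dots\le d_s=d,\\
\delta=d_1\cdots d_s,\qquad \mu=\#\{i:d_i=d\},\qquad
\A=R_{d_1}\times\dots\times R_{d_s}.
\end{gathered}
\end{equation}

\subsection{Systems and subsystems}
A \emph{system} $f\in\A$ defines a scheme $Z(f)\subset\Pp^n$. It is
\emph{regular} if $\dim Z(f)=m$. In that case $R/(f)$ is
Cohen--Macaulay, so $Z(f)$ is reduced if it is generically reduced. For
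$m\ge1$, we call $f$ \emph{prime} if it is regular and $Z(f)$ is reduced
and irreducible. Then $Z(f)$ has degree $\delta$ and is
\emph{nondegenerate}, that is, it lies in no hyperplane. The systems
that are not regular form the set $\Bst$, and those that are not prime
form $\Birr$.

A \emph{$k$-subsystem} of $f$ consists of the $f_i$ of degree less than
$d_k$ and of enough combinations of the $f_i$ of degree $d_k$, with
linearly independent coefficient vectors, to make $k$ forms in all. Up
to change of basis, the $k$-subsystems are parametrized by a
Grassmannian of dimension $\gamma_k$. The $(s-1)$-subsystems are called
\emph{maximal} and are parametrized by $\Pp^{\mu-1}$. The empty system
defines $\Pp^n$ and is prime.

\subsection{Generic points}
We write $\td(u/\kk)$ for the transcendence degree of $\kk(u)$ over a
field $\kk$; a variety $u$ stands for its Chow point. The number
\[\cd(f)=\dim\A-\td(f/K)\]
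is the codimension of the smallest $K$-variety containing $f$. For a
$k$-subsystem $f'$ we have
\begin{equation}\label{eq:sub}
\cd(f)\ge\cd(f')-\gamma_k.
\end{equation}
\emph{Generic coordinates} $x=(x_0,\dots,x_n)$ are linear forms whose
coefficients are algebraically independent over all data chosen
before. Replacing $K$ by the algebraic closure of $K(x)$ does not
change $\cd(f)$.

The first fact collects standard consequences of Bertini's theorem,
valid in every characteristic; see \cite{Jo}.

\begin{fact}\label{fa:ber}
Let $Y$ be an irreducible variety of dimension $e\ge1$ spanning
$\Pp^{e+r}$. A generic hyperplane section of $Y$ is reduced, spans the
hyperplane, and is irreducible if $e\ge2$. Consequently
\begin{equation}\label{eq:hilb}
h_Y(j)\ge\binom{j+e}{e}+r\binom{j+e-1}{e}.
\end{equation}
A generic $r$-plane $L$ meets $Y$ transversally in generic points of
$Y$, which span $L$. Any $r+1$ of them that span $L$ are independent
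generic points, since the Grassmannian has dimension $(r+1)e$.
\end{fact}

\begin{fact}[\cite{NR}]\label{fa:NR}
In a Noetherian local ring of dimension $j$ containing an infinite
field, every proper ideal is integral over the ideal generated by $j$
general linear combinations of its generators.
\end{fact}

The next lemma moves a divisor until it contains a given subvariety.

\begin{lemma}\label{le:move}
Let $Y\subset X$ be irreducible projective varieties of positive
dimension over an algebraically closed field $\kk$. Let $A\subset X$ be
irreducible of codimension one, not defined over $\kk$ and not
containing $Y$. Assume that all components of $A\cap Y$ of dimension
$\dim Y-1$ are defined over $\kk$. Let $u$ be a point of a
multiprojective space having the Chow point of $A$ as one entry. Then
$u$ has a specialization $u'$ over $\kk$ with
$\td(u'/\kk)=\td(u/\kk)-1$ whose cycle $A'$ contains $Y$.
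\end{lemma}
\begin{proof}
Put $\rho=\td(u/\kk)$. The $\kk$-locus of $(u,z)$, with $z$ generic on
$A$, has dimension $\rho+\dim X-1$. It maps onto $X$, because $A$ is not
defined over $\kk$. Hence, for $y$ generic on $Y$, it contains a point
$(u',y)$ with $\td(u',y/\kk)\ge\rho+\dim Y-1$, and $y\in A'$. If
$\td(u'/\kk)=\rho$, then $u'$ is conjugate to $u$, and $y$ lies on a
component of $A'\cap Y$ of dimension $\dim Y-1$. Such a component is
defined over $\kk$, so this is impossible. Therefore
$\td(u'/\kk)=\rho-1$, and $y$ is generic on $Y$ over $\kk(u')$.
\end{proof}

\section{Obstructions and linear spaces}\label{sec:lin}
We first give equations for the two exceptional sets. We use Kaltofen's
effective Noether forms \cite[Theorem 7]{Ka}. For $\delta\ge2$, these
are integer polynomials of degree at most $12\delta^6$ in the
coefficients of a bivariate polynomial $F$ of degree at most $\delta$.
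Over any field, they all vanish precisely when $F$ is not absolutely
irreducible of degree $\delta$.

\begin{lemma}\label{le:eq}
The set $\Bst$ is defined by integer polynomials of degree at most
$s\delta/2$. For $m\ge1$, the set $\Birr$ is defined by integer
polynomials of degree at most $6s\delta^7$.
\end{lemma}
\begin{proof}
Let $\ell_0,\ell_1,\dots$ be linear forms with indeterminate
coefficients. The resultant $\operatorname{Res}(f,\ell_0,\dots,\ell_m)$
has degree $\sum\delta/d_i\le s\delta/2$ in $f$, and vanishes identically
precisely on $\Bst$. Now put
\[F(y_1,y_2)=\operatorname{Res}(f,\ell_1-y_1\ell_0,\ell_2-y_2\ell_0,
\ell_3,\dots,\ell_{m+1}).\]
This is zero if $f$ is not regular. Otherwise it is the equation, with
multiplicities, of a generic plane projection of a generic curve
section of $Z(f)$. So it is absolutely irreducible of degree $\delta$
if and only if $f$ is prime. Substitute $F$ into the Noether forms and
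expand with respect to the coefficients of the $\ell_i$.
\end{proof}

Let $\mathcal L_k$ be the set of systems having a $k$-subsystem that
vanishes on a linear space of dimension $n-k$. Define $\mathcal M_k$
likewise with dimension $n-k+1$, and put
\[a_k=\sum_{i\le k}\binom{d_i+n-k+1}{d_i}-(k-1)(n-k+2)-\gamma_k.\]

\begin{lemma}\label{le:lin}
The $\mathcal M_k$ are distinct absolutely irreducible subvarieties of
$\Bst$, defined over the prime field, of codimension $a_k$ in $\A$. For
$m\ge1$, the same holds for the $\mathcal L_k$, with $\Birr$ and $c_k$.
\end{lemma}
\begin{proof}
Let $e=n-k+1$ or $e=n-k$, respectively. Consider the triples formed by
an $e$-plane $\Lambda$, a choice of $k$-subsystem, and a system $f$
whose chosen subsystem $f'$ vanishes on $\Lambda$. They form a vector
bundle over a product of Grassmannians, of dimension $\dim\A-a_k$ or
$\dim\A-c_k$. Its image in $\A$ is the closed set in question.

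Take a generic triple. Then $\dim Z(f')=e$, as one sees from powers of
$n-e$ variables, and the other $s-k$ forms are generic. By Bertini's
theorem, they cut each $e$-dimensional component $W$ of $Z(f')$ in a
reduced irreducible variety of dimension $e-s+k\ge1$. This variety has
the same span as $W$, because a reduced section by a form of degree at
least $2$ has too large a degree to lie in a hyperplane section.

Thus $\Lambda$ is the span of a top-dimensional component of $Z(f)$, and
no such component has a smaller span. So $f$ determines $e$, and it
determines $\Lambda$ up to finitely many choices. In turn, $\Lambda$
determines the subsystem. This gives the codimension and the
distinctness. Finally, $Z(f)$ has dimension $m+1$ in the first case and
a degenerate component in the second.
\end{proof}

\section{Set-theoretic complete intersections}\label{sec:stci}
The following proposition is also the main tool of Section
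\ref{sec:irr}.

\begin{proposition}\label{pr:top}
Let $g=(g_1,\dots,g_r)$ be forms of degree at most $d$ on $\Pp^{e+r}$,
and let $Y$ be a nondegenerate component of $Z(g)$ of dimension
$e\ge1$. Denote by $g'$ the forms of degree less than $d$ and by $g''$
the others. Assume that
\begin{enumerate}
\item[(i)] the elements of $I_Y(d)$ are integral over $(g'')$ in the
local ring of $Z(g')$ at $Y$;
\item[(ii)] on every irreducible variety of dimension greater than $e$,
they span a space of dimension at least two.
\end{enumerate}
Let $x$ be generic coordinates. Then $g$ is algebraic over the field
generated by $K(x)$ and the coefficients of $g$ modulo
$(x_0,\dots,x_{e-1})^d$. In particular,
$\cd(g)\ge\#g''\cdot\binom{d+e-1}{d}$.
\end{proposition}
\begin{proof}
Let $\kk_0$ be the algebraic closure of that field, and
$\kk=\overline{K(g)}$. Put $L=Z(x_0,\dots,x_{e-1})$ and $\Gamma=Y\cap L$.
The points of $\Gamma$ are isolated in $Z(g)\cap L$, hence defined over
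$\kk_0$. Suppose that $g$ is not. Then some automorphism over $\kk_0$
takes $(g,Y)$ to $(g^1,Y^1)$ with $g^1\ne g$, and $Y^1\cap L=\Gamma$.

The difference $g^1-g$ consists of forms of degree $d$ in
$x_0,\dots,x_{e-1}$. Choose a point of $\Pp^{e-1}(K)$ where they do not
all vanish. It determines an $(r+1)$-plane $L'\supset L$, in which $L$
is cut out by one of the coordinates, say $x_0$. By Fact \ref{fa:ber},
$E=Y^1\cap L'$ is an irreducible curve, and $E\cap L=\Gamma$. On $E$, the
forms $g'$ vanish, and the forms $g''$ are constant multiples of
$x_0^d$, not all zero.

Let $P\in I_Y(d)$. Condition (i) holds at the points of $\Gamma$, since
they are generic on $Y$. So $P/x_0^d$ has no pole on the normalization
of $E$, and it equals a constant $\chi(P)$. Let $W$ be a component of
$Z(\ker\chi)$ containing $E$, and $\omega=\dim W$. Then $W\not\subset Y$,
and $\omega\le e$ by (ii).

The variety $W$ is algebraic over $\kk([\chi])$, and its generic point
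determines $[\chi]$. Hence $\td([\chi]/\kk)\le e+r-\omega$. On the other
hand, $W\cap Y$ has dimension at most $\omega-1$, and it contains $r+1$
points of $\Gamma$ that are independent generic points of $Y$ over
$\kk$. Therefore
\[(r+1)e\le(e+r-\omega)+(r+1)(\omega-1).\]
This says that $r(e-\omega)+1\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{le:ii}
Let $f$ vanish on $Y$. Let $W$ be irreducible of positive dimension, and
suppose that $I_Y(d)$ spans at most a line on $W$. Then some maximal
subsystem vanishes on $W$. If moreover $f$ is regular, its maximal
subsystems are prime, and $\dim W>m$, then $I_Y(d)=(f)_d$.
\end{lemma}
\begin{proof}
A form in $I_Y(j)$ with $j<d$ vanishes on $W$, since otherwise its
multiples of degree $d$ would span more than a line. The forms $f_i$ of
degree $d$ are proportional on $W$. This proves the first claim. Under
the further hypotheses, $W$ equals the variety of that subsystem. Thus
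$\dim I_Y(d)\le\dim I_W(d)+1=\dim(f)_d$.
\end{proof}

\begin{proposition}\label{pr:span}
Let $Y$ be irreducible of dimension $e\ge1$, with span $\Lambda$ of
dimension $e+r$, and let $f$ be generic in $\prod I_Y(d_i)$. Suppose that
every maximal subsystem cuts $\Lambda$ in dimension at most $e$. Then
\[\cd(f)\ge\sum_{i\le s}\Bigl(\binom{d_i+e}{e}-e-1\Bigr)+re
+(e+r+1)(s+e-n).\]
\end{proposition}
\begin{proof}
In the local ring of $\Lambda$ at $Y$, the forms $f_1,\dots,f_{s-1}$
generate an ideal of height $r$. So $r\le s-1$, and for $i<s$ the ideal
generated by $I_Y(d_i)$ has height at least $r-(s-1-i)$. Put
$J=\{s-r,\dots,s-1\}$. Being generic, the $f_i$ with $i\in J$ form a
system of parameters.

Let $g$ be their restrictions to $\Lambda$, and let $\mu_J$ of them have
degree $d$. Proposition \ref{pr:top} applies to $g$ over
$\overline{K(\Lambda)}$, by Fact \ref{fa:NR} and Lemma \ref{le:ii}. Now
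$Y$ is algebraic over $K(\Lambda,g)$, and the remaining $f_i$ vanish on
$Y$. Therefore
\[\cd(f)\ge\mu_J\binom{d+e-1}{d}+\sum_{i\notin J}h_Y(d_i)
-(e+r+1)(n-e-r).\]
For $i\notin J$, \eqref{eq:hilb} gives
\[h_Y(d_i)-(e+r+1)\ge\binom{d_i+e}{e}-e-1
+r\Bigl(\binom{d_i+e-1}{e}-1\Bigr).\]
We keep the last term only for $i=s$, and share it equally among the
$r$ indices $j\in J$. Each index with $d_j=d$ also receives
$\binom{d+e-1}{d}$. In either case, the index $j$ receives at least
$\binom{d_j+e}{e}-1$. Summing up gives the claim.
\end{proof}

\begin{theorem}\label{th:stci}
In the notation \eqref{eq:not}, the set $\Bst$ has codimension
$a=\min_ka_k$. Its components of codimension $a$ are exactly the
$\mathcal M_k$ with $a_k=a$.
\end{theorem}
\begin{proof}
By Lemma \ref{le:lin}, it suffices to show that each $f\in\Bst$ lies in
some $\mathcal M_k$ or has $\cd(f)>a$. Let $k$ be minimal such that some
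$k$-subsystem $f'$ is not regular. Then $Z(f')$ has a component $Y$ of
dimension $e=n-k+1$. If $Y$ is linear, then $f\in\mathcal M_k$.

Otherwise, replace $f'$ by a generic element of $\prod_{i\le k}I_Y(d_i)$.
This does not increase $\cd(f')$, and the maximal subsystems remain
regular. Proposition \ref{pr:span}, with $k$ in place of $s$ and
$r\ge1$, gives $\cd(f')\ge a_k+\gamma_k+r(e+1)$. Now apply
\eqref{eq:sub}.
\end{proof}

\section{Absolutely irreducible complete intersections}\label{sec:irr}
From now on $m\ge1$. We put $w_t=\binom{t+m-1}{t}$ and
\[c^*=\mu w_d+s\sum_{2\le t<d}w_t,\qquad
c^{**}=\binom{d_1+n-1}{d_1}+\mu(m-1).\]
Since $c_s=\sum_i\sum_{2\le t\le d_i}w_t$, we have $c^*\ge c_s$. Our goal
is the following statement.

\begin{proposition}\label{pr:key}
Suppose that $f$ is not prime, but all its maximal subsystems are. Then
$Z(f)$ contains a linear space of dimension $m$, or $\cd(f)>c_s$, or
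$\cd(f)\ge c^{**}$.
\end{proposition}

We begin with some reductions. By Lemma \ref{le:eq} and the completeness
of $\Pp^{\mu-1}$, the hypothesis on subsystems is an open condition. The
conclusion passes to specializations. So we may take for $f$ a generic
point of a component of $\Birr$. Write $Z=Z(f)$ and
$X=Z(f_1,\dots,f_{s-1})$.

If $\dim Z>m$, then $f_s\in(f_1,\dots,f_{s-1})$. This forces $\mu=1$,
since otherwise some maximal subsystem would not be regular. By
\eqref{eq:hilb},
\[\cd(f)\ge h_X(d)\ge\binom{d+m+1}{m+1}+(s-1)\binom{d+m}{m+1}>c_s.\]

So let $\dim Z=m$, and let $Y$ be a component of $Z$. As
$\deg Y<\delta$, a generic element of $\prod I_Y(d_i)$ lies in $\Birr$.
It specializes to $f$, so it has the same transcendence degree as $f$,
and $Y$ is algebraic over both. Hence $f$ is itself generic in
$\prod I_Y(d_i)$.

If $Y$ is degenerate, Proposition \ref{pr:span} applies with $e=m$,
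because the maximal subsystems define nondegenerate irreducible
varieties. It gives $\cd(f)\ge c_s+rm$, so that $Y$ is linear or
$\cd(f)>c_s$. \emph{We may therefore assume that all components of $Z$
are nondegenerate.}

\subsection{Multiple components}
Here $Y$ is a component along which $Z$ is not reduced.

\begin{lemma}\label{le:sing}
If some maximal subsystem is singular along $Y$, then $\cd(f)>c^*$ or
$\cd(f)\ge c^{**}$.
\end{lemma}
\begin{proof}
We make a linear change among the forms of degree $d$, depending on
$\mu-1$ parameters, so that $X$ is singular along $Y$. We bound $\cd(f)$
for the new system, and must subtract $\mu-1$ at the end. Note that $Y$
is a component of the singular locus of $X$.

\emph{Case $I_Y(d)=(f)_d$.} Take $y$ generic on $Y$ and a relation
$\lambda\in\Pp^{s-2}$ among the differentials of $f_1,\dots,f_{s-1}$ at
$y$. Let $(y_i,\lambda_i)$, $0\le i\le n$, be independent conjugates of
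this pair over $\overline{K(f)}$. The $y_i$ are linearly independent. In
the dual coordinates $z_i$, the coefficient of $z_i^{d_l}$ in $f_l$ is
zero for $l<s$. For $j\neq i$, the coefficients of $z_i^{d_l-1}z_j$ in
the $f_l$ satisfy the relation $\lambda_i$.

These $(n+1)(n+s-1)$ linear conditions are independent unless
$\lambda_i=\lambda_j$ for some $i\ne j$ and this relation involves only
quadrics. In that event all the $\lambda_i$ would be equal, and a
combination of the quadrics would be zero, which is absurd. The pairs
depend on at most $(n+1)(n+s-2)$ parameters, and at least $(n+1)m$ of
these remain free when $X$ is given. Hence
$\cd(f_1,\dots,f_{s-1})\ge(n+1)(m+1)$. Moreover, $f_s$ vanishes on $Y$,
and $h_Y(d)=h_Z(d)\ge h_Z(d_1)$. So
\[\cd(f)\ge(n+1)(m+1)+\binom{d_1+n}{n}-s\ge c^{**}+\mu-1.\]

\emph{Case $I_Y(d)\ne(f)_d$.} Proposition \ref{pr:top} applies to $f$.
Indeed, (i) holds by Fact \ref{fa:NR} and is unaffected by our linear
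change, and (ii) holds by Lemma \ref{le:ii}. Take generic coordinates,
and let $f^{(j)}$ be the part of $f$ of degree $j$ in $x_0,\dots,x_m$.
Let $\kk_0$ be the algebraic closure of the field generated by $K(x)$
and the $f^{(j)}$ with $j\le d-2$.

For indeterminates $\xi=(\xi_0,\dots,\xi_{m-1})$, let $L_\xi$ be given by
$x_i=\xi_ix_m$ for $i<m$. Let $\Phi(\xi)$ be the vector of the $N$
coefficients of $f^{(d-1)}$ and $f^{(d)}$ restricted to $L_\xi$. Its
entries are polynomials in $\xi$. The points of $Y\cap L_\xi$ are
singular points of the reduced curve $X\cap L_\xi$, so they are
algebraic over its equations. They span $L_\xi$, and $f_s$ vanishes on
them. This determines the $s+1$ coefficients of the monomials divisible
by $x_m^{d-1}$ in $f_s|_{L_\xi}$. Thus
$\td(\Phi(\xi)/\kk_0(\xi))\le N-s-1$.

This extension is separable, since it lies in
$\overline{\kk_0(f)}(\xi)$. Choose a separating transcendence basis among
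the entries of $\Phi$, and differentiate the equations of the other
entries. It follows that the Hasse derivatives of $\Phi$ of order less
than $d$ have transcendence degree at most $(N-s-1)\binom{d+m-1}{m}$
over $\kk_0(\xi)$. They determine $f$ modulo the $d$th power of the ideal
of $L_\xi$, so $f$ is algebraic over them by Proposition \ref{pr:top}.
The number of coefficients of $f^{(d-1)}$ and $f^{(d)}$ is
$N\binom{d+m-1}{m}+\mu w_d$. Hence
\[\cd(f)\ge\mu w_d+(s+1)\binom{d+m-1}{m}>c^*+\mu-1.\qedhere\]
\end{proof}

\begin{lemma}\label{le:tang}
If no maximal subsystem is singular along $Y$, then $\cd(f)>c^*$.
\end{lemma}
\begin{proof}
Let $\nu\ge2$ be the order of $f_s$ along $Y$ in $X$. Write
$\nu=\epsilon\nu'$, where $\epsilon$ is the largest power of the
characteristic dividing $\nu$, and $\epsilon=1$ in characteristic zero.
Let $T\subset\A$ be the span of the vectors $\partial f$, where $\partial$
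runs over the $K$-derivations of $K(f)$. Then $\dim T=\td(f/K)$. We shall
find a subspace of dimension greater than $c^*$ that meets $T$ only in
zero.

\emph{Step 1: a condition on $T$.} Choose a general linear projection
$X\to\Pp^{m+1}$ defined over $K$. It is finite, it is \'etale at the
generic point of $Y$, and it maps the components of $Z$ birationally
onto distinct hypersurfaces. The norm $F$ of $f_s$ can be written as
$F=\sum A_if_i$, with all coefficients in $K(f)$. We have $F=G^\nu G'$,
where $G$ is the equation of the image of $Y$, with leading coefficient
$1$, and $G\nmid G'$. The coefficients of $G^\nu$ and $G'$ are separable
over $K(f)$, and hence so are those of $G^\epsilon$. Applying $\partial$
to the coefficients gives
\begin{equation}\label{eq:der}
\sum A_i\,\partial f_i=\nu'G'G^{\nu-\epsilon}\,\partial(G^\epsilon)
\quad\text{on $Z$, near the generic point of $Y$.}
\end{equation}
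Here $\partial(G^\epsilon)$ is an $\epsilon$th power over $\Omega$.

On $X$, both $F$ and $f_s$ have order $\nu$ along $Y$, so $A_s$ does not
vanish on $Y$. Also, $(A_i(y))_i$ is a relation among the differentials
of the $f_i$ at $y\in Y$. By the hypothesis of the lemma, the vectors
$(A_i(y))_{d_i=d}$ therefore span $\Omega^\mu$ as $y$ varies.

Take generic coordinates, put $L=Z(x_0,\dots,x_{m-1})$, and choose
$p_0,\dots,p_s\in Y\cap L$ spanning $L$. At each $p_l$, the functions
$\xi_i=x_i/x_m$ for $i<m$ and $z=G/x_m^{\deg G}$ are local coordinates on
$X$. For $g\in\A$ put
\[\theta_l(g)=\frac{\sum A_ig_i}{G'x_m^{\nu\deg G}}
\in\widehat{\mathcal O}_{Z,p_l}=\Omega[[\xi,z]]/(z^\nu).\]
By \eqref{eq:der}, for $g\in T$ this lies in $(z)$ if $\nu>\epsilon$, and
in $\Omega[[\xi_0^\epsilon,\dots,\xi_{m-1}^\epsilon]]$ if
$\nu=\epsilon$.

\emph{Step 2: independent conditions.} Write $g=\sum x^\alpha u_\alpha$,
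where $\alpha\in\N^m$ and $u_\alpha$ is a tuple of forms in
$x_m,\dots,x_n$. Call the coefficients of $1$ and $z$ in
$\theta_l(x_m^{|\alpha|}u_\alpha)|_{\xi=0}$ the \emph{value} and the
\emph{slope} of $u_\alpha$ at $p_l$. Let $0\ne g\in T$, and let $|\alpha|$
be minimal with $u_\alpha\ne0$. If $\nu>\epsilon$, all values of
$u_\alpha$ vanish. If $\nu=\epsilon$, all its slopes vanish, and so do
its values unless $\alpha\in\epsilon\N^m$.

As linear functionals of $u_\alpha$, the values have rank $\mu$ if
$|\alpha|=d$, since the $p_l$ are $s+1\ge\mu$ independent generic points
of $Y$. They have rank $s+1$ if $|\alpha|<d$, as one sees by varying the
last entry of $u_\alpha$.

If $|\alpha|\le d-2$, the values together with the slopes at
$p_0,\dots,p_{s-1}$ have rank $2s+1$. To see this, let $y_0,\dots,y_s$ be
the coordinates on $L$ dual to the $p_l$. If the tangent line of
$X\cap L$ at $p_l$ lay in $Z(y_j)$ for one $j\ne l$, then by symmetry of
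independent generic points it would do so for all $j\neq l$. This is
impossible. So the $2s+1$ functionals are independent on the quadrics
$y_l^2$ $(l\le s)$ and $y_ly_s$ $(l<s)$, multiplied by a power of $x_m$.

For each $\alpha$ choose a subspace $U_\alpha$ of maximal dimension on
which the functionals required to vanish have no common zero except
$0$. Then $\bigoplus x^\alpha U_\alpha$ meets $T$ only in zero, and
$\cd(f)\ge\sum\dim U_\alpha$.

\emph{Step 3: counting.} The number $c^*$ is the sum of a quota of $\mu$
for each $\alpha$ with $|\alpha|=d$, and of $s$ for each $\alpha$ with
$2\le|\alpha|<d$. Indices with $|\alpha|=1$ have no quota, and
$\dim U_\alpha\ge s+1$ for them. If $\nu>\epsilon$, all quotas are met
and we are done.

If $\nu=\epsilon$, a quota can be missed only when
$\alpha=\epsilon\beta$ and $|\alpha|\in\{d-1,d\}$, and then by at most
$s$. All such $\beta$ have the same degree, between $1$ and $d/2$. Put
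$\beta'=\beta$ if $\beta\notin\epsilon\N^m$. Otherwise obtain $\beta'$ by
lowering the first nonzero entry of $\beta$ by one. The map
$\beta\mapsto\beta'$ is injective, $\beta'\notin\epsilon\N^m$, and
$|\beta'|=1$ or $2\le|\beta'|\le d-2$. So the quota at $\beta'$ is
exceeded by at least $s+1$, which more than covers the deficit.
\end{proof}

\subsection{Reducible curves}\label{sec:curves}
In this subsection, $f$ is any regular system with $m=1$ such that $Z$
is reduced and reducible, its components are nondegenerate, and all
maximal subsystems are prime.

Take generic coordinates and put $L=Z(x_0)$ and $tL=Z(x_0^t)$. Let $S$
be the surface $Z(f_1,\dots,f_{s-1})$, and let $D=S\cap L$, a reduced
irreducible curve. For a component $Y$ of $Z$, we write $Y'$ for the
union of the other components, $\Gamma=Y\cap L$ and $\Gamma'=Y'\cap L$.

The \emph{order} of a monomial is its degree in $x_0$. Let $N_t$ be the
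number of coefficients of $f$ of order $t$, and let $f_{<t}$ be the part
of $f$ of order less than $t$. We define
\[H(t)=\sum_{j\ge t}N_j-\td\bigl(f/K(x,f_{<t})\bigr),\qquad
H^*(t)=\mu+s\bigl(d-\max\{t,2\}\bigr).\]
The function $H$ is nonincreasing, and $H(0)=\cd(f)$. For $t\ge1$, the
finite schemes $Y\cap tL$ and $Y'\cap tL$ are algebraic over
$K(x,f_{<t})$, being unions of connected components of $Z\cap tL$.

\begin{lemma}\label{le:Hd}
We have $H(d)=\mu$.
\end{lemma}
\begin{proof}
Otherwise $f$ has a conjugate $f+bx_0^d$ over $\overline{K(x,f_{<d})}$,
with $0\ne b\in\Omega^\mu$. Let $E$ be the corresponding conjugate of a
component $Y$. Then $E\cap Z=E\cap L=\Gamma$, so $E$ misses every other
component $Y_1$. The curve $E$ lies on the surface $S_b$ of the maximal
subsystem annihilating $b$. This surface is defined over
$\kk=\overline{K(f,[b])}$.

On $S_b$, the curve $Z$ is cut out by one of the $f_i$, and $E$ lies in
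$Z(f_i+b_ix_0^d)$. Since $E\cap Z$ spans $L$, we have
$\td(E/\kk)\ge(s+1)-(\mu-1)\ge2$. By Lemma \ref{le:move}, some
specialization $E'$ of $E$ contains $Y_1$ and is not defined over $\kk$.
It lies in $Z(\alpha f_i+\ell^d)$ for a scalar $\alpha$ and a linear form
$\ell$, not both zero, because this is a closed condition. As $Y_1$ is
nondegenerate, $\ell=0$. So $E'$ is supported on $Z$, and hence defined
over $\kk$, a contradiction.
\end{proof}

\begin{lemma}\label{le:fib}
Let $Y$ be a component, $1\le t<d$ and $j=d-t$. Then either
$H(t)\ge h_Y(j)$, or
\[\deg Y\ge t\deg S\quad\text{and}\quad H(t)\ge h_{Y'\cap tL}(j).\]
\end{lemma}
\begin{proof}
Write $f_s=(f_s)_{<t}+x_0^th$, and let $\kk_0$ be the algebraic closure
of $K(x,f_1,\dots,f_{s-1},(f_s)_{<t})$. Then
$H(t)\ge\dim R_j-\td(h/\kk_0)$. If $Y$ is defined over $\kk_0$, then $h$
lies in a translate of $I_Y(j)$ defined over $\kk_0$, which gives the
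first alternative.

Otherwise let $u=(Y,Y',[f_s])$, with $f_s$ taken modulo the ideal of
$S$. Then $H(t)\ge h_S(j)-\td(u/\kk_0)$. By Lemma \ref{le:move}, there is
a specialization $u'=(Y_1,Y_1',[\phi])$ with $D\subset Y_1$ and
$\td(u'/\kk_0)=\td(u/\kk_0)-1$. The divisor of $\phi$ on $S$ is
$Y_1+Y_1'$, so $\phi=x_0^th_1$.

The surface $S$ is smooth at the points of $\Gamma\cup\Gamma'$. Near
them, our families of cycles are families of Cartier divisors. Hence
local equations of $Y_1$ and $Y_1'$ still vanish on $Y\cap tL$ and
$Y'\cap tL$, respectively.

Let $D$ have multiplicity $i\ge1$ in $Y_1$. If $i<t$, then $Y_1-iD$
passes through $\Gamma$. This contradicts B\'ezout's theorem, since
$Y_1-iD$ has no component in $L$ and has degree less than $\#\Gamma$. So
$Y_1\ge tD$, and $\deg Y\ge t\deg S$. The divisor of $h_1$ then contains
$Y_1'$, so that $h_1\in I_{Y'\cap tL}(j)$. It follows that
$\td(u'/\kk_0)\le h_S(j)-h_{Y'\cap tL}(j)-1$.
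\end{proof}

\begin{proposition}\label{pr:curve}
Put $\Sigma=\binom s2-\lfloor s/2\rfloor$. One of the following holds.
\begin{enumerate}
\item[(A)] $H(t)\ge H^*(t)$ for $t\le d$, and $H(0)>H^*(0)$.
\item[(B)] $d=3$, $s\ge3$, $H(2)\ge s+2$ and $H(1)\ge H^*(1)+\Sigma$.
\item[(C)] $d\ge4$, $H(d-1)\ge s+2$, $H(d-2)\ge\binom{s+2}{2}+\mu$, and
$H(t)>H^*(t)$ for $t\le d-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $d=2$, then $H(2)=s$ and $H(1)\ge s+1$ by Lemmas \ref{le:Hd} and
\ref{le:fib}. This is (A). So let $d\ge3$.

\emph{Case 1: $I_Y(2)\ne I_S(2)$ for some component $Y$.} Take $Q$
generic in $I_Y(2)$, before choosing the coordinates, and put
$g=(Q,f_1,\dots,f_{s-1})$. Then $Y$ is a component of $Z(g)$. Make a
general linear change over $K$ among the forms of degree $d$; this does
not affect $H$. Since $f$ generates the ideal of $Y$ generically, Fact
\ref{fa:NR} now gives condition (i) of Proposition \ref{pr:top} for $g$.
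Lemma \ref{le:ii} gives (ii). Hence $g$ and $Y$ are algebraic over
$K(x,g_{<d})$.

Let $2\le t<d$. A quadric vanishing on $Y\cap tL$ restricts to a constant
multiple of $x_0^2$ on $Y$, and to zero if $t\ge3$. So the transcendence
degree of $Q$ over $K(x,f_{<t})$ is at most $\dim I_Y(2)$ if $t\ge3$, and
at most one more if $t=2$. Over $K(x,f)$ it equals $\dim I_Y(2)$.

Now adjoin to $K(x,f_{<t})$ first $Q$, then $f_1,\dots,f_{s-1}$, and then
$f_s$. The second step has $\mu-1$ dependent coefficients, and the third
has $h_Y(d-t)\ge(d-t)(s+1)+1$. We obtain
\[H(t)\ge\mu+(d-t)(s+1)\quad(3\le t<d),\qquad H(2)\ge H^*(2)+d-3.\]
This proves (A), except for the strict inequality when $d=3$.

For $d=3$, the same count without $f_{<t}$ gives
\[H(0)\ge\mu-1+h_Y(3)-h_Y(2)\ge\mu-1+h_\Gamma(3).\]
If $\deg Y\ge s+2$, this exceeds $H^*(0)=\mu+s$. Otherwise $Y$ is a
rational normal curve, and these depend on $(s+2)^2-4$ parameters. By
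\eqref{eq:hilb}, $H(0)\ge(s+1)(\mu+s)-2s$. This exceeds $\mu+s$ when
$s\ge2$. The case $s=1$ does not occur, since a reducible plane cubic
contains a line.

\emph{Case 2: $h_Y(2)=h_S(2)$ for all components.} At most $s-\mu$ of the
$f_i$ are quadrics, so
\[h_D(2)\ge\binom{s+1}{2}+\mu+1,\qquad
h_S(2)=h_D(2)+s+2\ge\binom{s+2}{2}+\mu+2.\]
Let $Y$ have least degree. Then $\deg Y\le\frac d2\deg S$ and
$\#\Gamma'\ge\frac d2\deg D$. For $t>d/2$, Lemma \ref{le:fib} gives
$H(t)\ge h_Y(d-t)$. In particular, $H(d-1)\ge s+2$.

Suppose that $d=3$. For $s\le2$ we would have
$h_Y(2)\le2\lfloor\delta/2\rfloor+1<h_S(2)$, so $s\ge3$. Apply Lemma
\ref{le:fib} with $t=1$ to $Y$ and to one other component. Either
$H(1)\ge h_S(2)$, or
\[H(1)\ge\max\{h_\Gamma(2),h_{\Gamma'}(2)\}=h_D(2)-\min\{\alpha,\beta\},\]
where $\alpha$ and $\beta$ are the dimensions of $I_\Gamma(2)/I_D(2)$ and
$I_{\Gamma'}(2)/I_D(2)$. On $D$, the product of elements of these two
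spaces is $f_s$ times a linear form. This bilinear map has no zero
divisors. So if $\alpha,\beta>0$, then $\alpha+\beta-1\le s+1$, by Hopf's
lemma on bilinear maps over an algebraically closed field. Thus
$\min\{\alpha,\beta\}\le\lfloor s/2\rfloor+1$, and (B) follows.

Suppose that $d\ge4$, and let $2\le j\le d-2$. By Lemma \ref{le:fib},
$H(d-j)$ is at least $h_Y(j)$ or at least
$h_{\Gamma'}(j)+h_{\Gamma'}(j-1)$. The first number satisfies
$h_Y(j)\ge h_S(2)+(j-2)(s+1)>\mu+js$.

For $j=2$, the second alternative can occur only if $d=4$. Then
$\#\Gamma'\ge2\deg D$, so $h_{\Gamma'}(2)\ge h_D(2)-1$ by B\'ezout's
theorem. In both alternatives,
$H(d-2)\ge h_S(2)-2\ge\binom{s+2}{2}+\mu>\mu+2s$.

For $j\ge3$, put $i=\lceil j/2\rceil$. Then $2\le i\le j-1$ and $i<d/2$,
so $h_{\Gamma'}(i)=h_D(i)\ge h_D(2)+(i-2)s$. Hence
\[h_{\Gamma'}(j)+h_{\Gamma'}(j-1)\ge2h_D(i)
\ge2\mu+js+(s-1)(s-2)>\mu+js.\]
Since $H$ is nonincreasing, this proves (C).
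\end{proof}

\subsection{Reducible varieties}
We return to arbitrary $m\ge1$. Here $Z$ is reduced and reducible, its
components are nondegenerate, and all maximal subsystems are prime.

\begin{lemma}\label{le:slice}
If $m\ge2$, the restriction of $f$ to a generic hyperplane $\Pi$ has the
same properties.
\end{lemma}
\begin{proof}
By Fact \ref{fa:ber}, only the subsystems need attention. Let $V$ be the
variety of any maximal subsystem, possibly depending on $\Pi$. It is
defined over an algebraically closed field $\kk$ of transcendence degree
at most $\mu-1$ over $K(f)$.

The reduced scheme $Z\cap\Pi$ is cut out on $V\cap\Pi$ by one form. So
every component of $V\cap\Pi$ contains some $Y\cap\Pi$, with $Y$ a
component of $Z$, and $V\cap\Pi$ is smooth at the generic point of each
$Y\cap\Pi$. In particular, $V\cap\Pi$ is reduced, and each $Y\cap\Pi$
lies on just one of its components.

A component $A$ of $V\cap\Pi$ spans $\Pi$. As $n>\mu-1$, it is not
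defined over $\kk$. Suppose that there is a second component, containing
$Y\cap\Pi$. Then $\dim(A\cap Y)\le m-2$. By Lemma \ref{le:move}, $Y$ lies
in a specialization of $A$, and hence in a hyperplane. This is a
contradiction.
\end{proof}

Section \ref{sec:curves} thus applies to the restriction of $f$ to a
generic $(s+1)$-plane, the equations of the plane being adjoined to $K$.
Let $H$ be the resulting function. Put $v_0=1$ and $v_t=w_t-w_{t-1}$.
Then $v_t=0$ for $t\ge1$ if $m=1$, and $v_t=\binom{t+m-2}{t}$ otherwise.
Note that $c^*=\sum_{t\le d}v_tH^*(t)$.

\begin{lemma}\label{le:weights}
We have $\cd(f)\ge\sum_{t\le d}v_tH(t)$.
\end{lemma}
\begin{proof}
Take generic coordinates, and grade $f$ by its degree in
$x_0,\dots,x_{m-1}$. The part of degree $t$ has $w_tN_t$ coefficients.
Choose $w_t$ points of $\Pp^{m-1}(K)$ at which forms of degree $t$ can be
interpolated. Each of them gives a generic $(s+1)$-plane containing
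$Z(x_0,\dots,x_{m-1})$. The part of degree $t$ is determined by its
restrictions to these planes. Over the parts of lower degree, each
restriction has transcendence degree at most $N_t-H(t)+H(t+1)$. Hence
$\cd(f)\ge\sum_tw_t\bigl(H(t)-H(t+1)\bigr)$, where $H(d+1)=0$.
\end{proof}

\begin{lemma}\label{le:num}
We have $\cd(f)>c^*$ or $\cd(f)\ge c^{**}$.
\end{lemma}
\begin{proof}
In case (A) of Proposition \ref{pr:curve}, Lemma \ref{le:weights} gives
$\cd(f)>c^*$. In the other cases we assume that $\cd(f)\le c^*$ and show
that $\cd(f)$ exceeds
\begin{equation}\label{eq:cmp}
\binom{d+n-1}{d}=\sum_{j\le d}\binom{j+s}{s}v_{d-j}
\end{equation}
by at least $\mu(m-1)$. This suffices, since $d\ge d_1$.

In case (B) we have $\cd(f)-c^*\ge m\Sigma-(\mu-2)\binom m2$. So
$(\mu-2)(m-1)\ge2\Sigma\ge s(s-2)$, which implies $m\ge s+1$ and $m\ge5$.
Lemma \ref{le:weights} and \eqref{eq:cmp} give
\begin{multline*}
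\cd(f)-\binom{n+2}{3}-\mu(m-1)\\
\ge\Bigl((\mu-2)v_3-\binom{s+3}{3}\Bigr)
+\Bigl(v_3+v_2-(m-1)\bigl(\tfrac32s+1\bigr)\Bigr).
\end{multline*}
The first bracket is nonnegative because
$(\mu-2)v_3\ge\Sigma\,m(m+1)/3$. The latter is at least $20$ for $s=3$,
and at least $s(s-2)(s+1)(s+2)/6\ge\binom{s+3}{3}$ for $s\ge4$. The
second bracket is nonnegative because
$v_3+v_2=(m-1)m(m+4)/6\ge\frac32m(m-1)$.

In case (C) we have
$\cd(f)-c^*>\bigl(\binom s2+1\bigr)v_{d-2}-(\mu-2)v_{d-1}$. So
$s\ge\mu\ge3$ and $m\ge2$, and the ratio $\rho=v_{d-2}/v_{d-1}$ satisfies
\[\rho<\frac{\mu-2}{s-2}\,\rho_0,\qquad\text{where }
\rho_0=\frac{2(s-2)}{s^2-s+2}.\]
The ratios $v_{t-1}/v_t=t/(t+m-2)$ are nondecreasing and log-concave in
$t$. Hence $v_{d-j}\le\rho^jv_d$ for $j\ge3$. Lemma \ref{le:weights} and
\eqref{eq:cmp} give
\[\cd(f)-\binom{d+n-1}{d}\ge\mu v_{d-2}
+v_d\Bigl(\mu-1-\sum_{j\ge3}\binom{j+s}{s}\rho^j\Bigr).\]
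As $v_{d-2}\ge m-1$, it remains to bound the series by $\mu-1$.

Its consecutive terms have ratio at most $(s+4)\rho_0/4$, and this is at
most $5/8$ because $(s-6)(s-7)\ge0$. The series is thus at most
$\frac{\mu-2}{s-2}\tau$, where $\tau=\frac83\binom{s+3}{3}\rho_0^3$. For
$s=3,4,5$ we find $\tau<1$, $\tau<3$ and $\tau<4$, respectively. In
general $(s+2)\rho_0<2.1$, so that $\tau<\frac49(2.1)^3<5$. Hence
$\tau\le s-1$ for all $s\ge3$, and $\frac{\mu-2}{s-2}\tau\le\mu-1$.
\end{proof}

Lemmas \ref{le:sing}, \ref{le:tang} and \ref{le:num} complete the proof
of Proposition \ref{pr:key}.

\subsection{The codimension}\label{sec:main}

\begin{theorem}\label{th:irr}
In the notation \eqref{eq:not}, let $s<n$. Over any field, the set
$\Birr$ has codimension $c=\min_kc_k$, with $c_k$ as in \eqref{eq:c}. Its
components of codimension $c$ are exactly the $\mathcal L_k$ with
$c_k=c$.
\end{theorem}
\begin{proof}
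By Lemma \ref{le:lin}, it suffices to show that each $f\in\Birr$ lies in
some $\mathcal L_k$ or has $\cd(f)>c$. Let $k$ be minimal such that some
$k$-subsystem $f'$ is not prime. We apply Proposition \ref{pr:key} to
$f'$, which has $\mu'=\#\{i\le k:d_i=d_k\}$ forms of top degree.

In the first alternative, $f\in\mathcal L_k$. In the second,
$\cd(f')>c_k+\gamma_k$, and so $\cd(f)>c_k$ by \eqref{eq:sub}. In the
third, we use $\gamma_k\le\mu'(s-k)\le\mu'(n-k-1)$. Then \eqref{eq:sub}
gives $\cd(f)\ge\binom{d_1+n-1}{d_1}>c_1$.
\end{proof}

The restriction $d_1\ge2$ is harmless. Suppose that a system consists of
$l\ge1$ linear forms and some forms of higher degree. Dependence of the
linear forms has codimension $n-l+2$. Where they are independent, the
system is prime if and only if its restriction to their zero set is. So
the nonprime systems have codimension $\min\{n-l+2,c\}$, where $c$ is
computed for the higher degrees in $\Pp^{n-l}$.

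The affine systems of degrees at most $d_1,\dots,d_s$ that do not
generate a prime ideal of height $s$, as studied in \cite{GMPP}, also
have codimension $c$. Indeed, homogenization maps them into $\Birr$, and
a generic member of $\mathcal L_k$ has no component at infinity.

\subsubsection{Systems defined over $\fq$}
Let $P_{\mathrm{irr}}$ and $P_{\mathrm{stci}}$ be the probabilities that a
uniformly random $f\in\A(\fq)$ lies in $\Birr$ and in $\Bst$,
respectively.

\begin{corollary}\label{co:irr}
Put $\kappa=\#\{k:c_k=c\}$ and $\kappa'=\#\{k:a_k=a\}$. For $s<n$ and
every prime power $q$,
\[P_{\mathrm{irr}}\le\Bigl(\frac{6s\delta^7}{q}\Bigr)^{c},\qquad
P_{\mathrm{irr}}=\kappa\,q^{-c}+O(q^{-c-1/2}).\]
For $s\le n$,
\[P_{\mathrm{stci}}\le\Bigl(\frac{s\delta}{2q}\Bigr)^{a},\qquad
P_{\mathrm{stci}}=\kappa'q^{-a}+O(q^{-a-1/2}).\]
The implied constants depend only on $n$ and the degrees.
\end{corollary}
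\begin{proof}
By Theorem \ref{th:irr}, $c$ general combinations of the equations of
Lemma \ref{le:eq} define a variety of codimension $c$ containing $\Birr$.
Its degree is at most $(6s\delta^7)^c$. An affine variety of dimension
$e$ and degree $\Delta$ has at most $\Delta q^e$ points over $\fq$
\cite[Lemma 2.1]{CM}. This proves the first bound.

By Lemma \ref{le:eq} and B\'ezout's inequality, the number and the
degrees of the components of $\Birr$ are bounded independently of $q$.
The $\kappa$ largest ones are absolutely irreducible and defined over
$\fq$. By the Lang--Weil estimate \cite{LW}, each has probability
$q^{-c}+O(q^{-c-1/2})$. Their intersections and the other components
contribute $O(q^{-c-1})$. The same argument, with Theorem \ref{th:stci},
applies to $\Bst$.
\end{proof}

In \cite{GM}, the $f_i$ are nonzero and are taken up to scalars. The
corollary holds in that model too, since the systems with a zero entry
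lie in both exceptional sets and have larger codimension than $\Birr$.
For $\Bst$, the upper bound carries over for the same reason. Its
asymptotic formula carries over unless $a=\binom{d_1+n}{n}$, in which
case the component $f_1=0$ is lost.

\section{Open questions}
\begin{itemize}
\item The exponent $c$ in Corollary \ref{co:irr} is optimal, but the
explicit bound is void for $q\le6s\delta^7$. In that range the bounds of
\cite{GM} and \cite{GMPP} can be better. Is
$P_{\mathrm{irr}}=O(\kappa q^{-c})$ with an absolute constant?
\item What are the codimensions of the systems defining a nonreduced,
or a nonnormal, complete intersection? For curves, the nonnormal systems
form the discriminant hypersurface, so their codimension is in general
much smaller than $c$.
\item What is the largest component of $\Birr$ other than the
$\mathcal L_k$?
\end{itemize}

\end{document}
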